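# Global Stabilization of Non-Local PDE Traffic Flow Models by Means of Nudging

Claude

*Autonomous unpublished manuscript*

## Abstract

The paper studies non-local conservation laws on a ring-road in which the speed is a nonlinear function of any number of look-ahead and nudging ("look-behind") terms. Karafyllis, Theodosis and Papageorgiou obtained local $L^2$ stabilization with one particular nudging kernel that covers the entire ring. Here the stability question is settled for all monotone kernels and all monotone speed laws with non-zero slopes at the equilibrium. The uniform profile is globally asymptotically stable in the sup norm if and only if no Fourier mode is undamped. It is exponentially stable if and only if the modal damping rates have a positive infimum, and this infimum is the optimal rate. We also treat inhomogeneous ring-roads, where nudging with an arbitrarily short horizon, applied on an arbitrarily short road section, makes all solutions of equal mass converge exponentially to one stationary profile.

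## 1. Introduction

In non-local traffic flow models the speed depends on weighted averages of the density. Their well-posedness was studied in [2, 9] and, for periodic problems, in [4, 8]. Travelling and stationary waves were studied in [5, 10, 11]. Stabilization through the boundary or through a leading vehicle was considered in [1, 6].

Automated vehicles can also react to the upstream density, an effect called nudging. Karafyllis, Theodosis and Papageorgiou [8, Theorem 3.2] proved that nudging can stabilize the uniform profile of a ring-road exponentially in $L^2$. Their theorem requires a constant look-ahead kernel, the nudging kernel $1-s$ on the whole ring, and a smallness condition on the initial deviation. Short upstream horizons appear there only in simulations, and global stabilization is proposed as a research direction. The closest global result is due to Huang and Du [7]. It gives exponential $L^2$ convergence without nudging, for a linear speed function and a non-constant $C^1$ kernel. Neither result decides what happens for constant kernels with irrational horizons, where every mode is damped but the damping rates accumulate at zero.

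In the present paper it is shown that:

(i) the uniform profile is globally asymptotically stable in the sup norm exactly when there are no sinusoidal density waves, with no spectral gap or Diophantine condition required (Theorem 3.1);

(ii) every non-constant $C^1$ nudging kernel, however short its horizon, gives global exponential stability, in $L^2$ and in the state space $W^{2,\infty}$, with an explicit and optimal exponent (Theorem 3.2);

(iii) global exponential stabilization remains possible on inhomogeneous roads and with nudging confined to a short road section (Theorem 3.3).

Section 2 describes the models. The main results are stated in Section 3 and are applied to specific feedback laws in Section 4. Section 5 contains their proofs and Section 6 some closing comments. Well-posedness is verified in the Appendix.

**Notation.**

* $\Re_+=[0,+\infty)$ and $\mathbb T=\Re/\mathbb Z$. Functions on $\mathbb T$ are identified with 1-periodic functions. Integrals without limits are over $\mathbb T$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb T)$.
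* $\rho[t]$ is the profile $\rho(t,\cdot)$. We set $\operatorname{osc}\varphi=\max\varphi-\min\varphi$ and $\hat\varphi_k=\int\varphi(x)e^{-2\pi ikx}dx$. The total variation over one period is $TV(\varphi)$.
* For a measure $\mu$ on $\mathbb T$, $|\mu|$ is its mass and $\mu^{*i}$ is its $i$-th convolution power.
* $X$ is the set of positive functions in $W^{2,\infty}(\mathbb T)$, which is the state space of [8]. Its elements with mean $\rho^*$ form the set $X(\rho^*)$.

## 2. Non-Local Traffic Flow Models

The density $\rho$ and the speed $v$ satisfy

$$\rho_t+(\rho v)_x=0\quad\text{for }t\ge0,\ x\in\mathbb T,\qquad \rho[0]=\rho_0. \tag{2.1}$$

The speed law of [8] is

$$v(t,x)=f\left(\int_0^\eta\omega(s)\rho(t,x+s)ds\right)g\left(\int_0^\zeta\tilde\omega(s)\rho(t,x-s)ds\right), \tag{2.2}$$

where $\eta,\zeta\in(0,1]$, the functions $f,\omega,\tilde\omega\ge0$ are non-increasing, and $g\ge1$ is non-decreasing. We consider the more general law

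$$v(t,x)=F(x,A(t,x)),\qquad A_j(t,x)=\int_0^1\omega_j(s)\rho(t,x+\varepsilon_js)ds,\quad j=1,\dots,n. \tag{2.3}$$

Here $\varepsilon_j=1$ for a look-ahead term and $\varepsilon_j=-1$ for a nudging term. The following assumption is always in force.

**(H1)** *Each $\omega_j:\Re_+\to\Re_+$ is non-increasing, vanishes for $s>1$, and has integral $\sigma_j>0$. Moreover, $F\in C^3(\mathbb T\times\Re_+^n)$ and $a_j:=-\varepsilon_j\,\partial F/\partial A_j\ge0$.*

This framework also includes sums of smooth products of the form (2.2), which were suggested in [8, Section 6].

Let $\nu_j$ be the finite measure on $(0,1]$ with $\omega_j(s)=\nu_j((s,1])$ almost everywhere. Let $\mu_j$ be its image on $\mathbb T$ under $s\mapsto\varepsilon_js$, and define

$$L_j\varphi(x)=\int\big(\varphi(x+s)-\varphi(x)\big)d\mu_j(s).$$

For $\varphi\in C^1(\mathbb T)$, Fubini's theorem gives

$$\int_0^1\omega_j(s)\varphi'(x+\varepsilon_js)ds=\varepsilon_jL_j\varphi(x). \tag{2.4}$$

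Consequently,

$$\partial_xA_j=\varepsilon_jL_j\rho,\qquad v_x=F_x-\sum_ja_jL_j\rho. \tag{2.5}$$

The next statement is a routine extension of [8, Theorem 2.4].

**Proposition 2.1:** *For every $\rho_0\in X(\rho^*)$, problem (2.1), (2.3) has a unique solution $\rho\in C^1(\Re_+\times\mathbb T)$. It takes values in $X(\rho^*)$ and is bounded in $W^{2,\infty}$ on bounded time intervals. If $F$ does not depend on $x$, then $\max\rho[t]$ is non-increasing and $\min\rho[t]$ is non-decreasing.*

## 3. Global Stabilization of Non-Local Traffic Flow Models

Fix $\rho^*>0$ and set $A^*=\rho^*(\sigma_1,\dots,\sigma_n)$. The first two results concern homogeneous roads.

**(H2)** *$F$ does not depend on $x$, and $a_j^*:=a_j(A^*)>0$ for all $j$.*

Strict monotonicity is required only at $A^*$, so saturating laws are allowed. Define $v^*=F(A^*)$ and

$$\mu=\sum_ja_j^*\mu_j,\qquad\gamma_k=\rho^*\int(1-\cos2\pi ks)\,d\mu(s),\qquad\gamma=\inf_{k\ge1}\gamma_k. \tag{3.1}$$

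The number $\gamma_k$ is the damping rate of the $k$-th mode of the linearized equation.

**Theorem 3.1 (Characterization of Global Asymptotic Stability):** *Suppose that (H1), (H2) hold.*

*(a) If $\gamma_k>0$ for all $k\ge1$, then for every $\rho_0\in X(\rho^*)$ the function $\|\rho[t]-\rho^*\|_\infty$ is non-increasing and*

$$\lim_{t\to+\infty}\|\rho[t]-\rho^*\|_\infty=0. \tag{3.2}$$

*(b) If $\gamma_k=0$ for some $k\ge1$, then $\rho^*+b\sin(2\pi k(x-v^*t))$ is a solution whenever $|b|<\rho^*$. Hence the uniform profile is not even locally attractive in $X(\rho^*)$.*

In the next two theorems, $0<\rho_{\min}\le\rho^*\le\rho_{\max}$ are arbitrary, and $\rho_0\in X(\rho^*)$ is any function with $\rho_{\min}\le\rho_0\le\rho_{\max}$. The constants $C,c>0$ depend only on the speed law and on $\rho^*,\rho_{\min},\rho_{\max}$. "Piecewise" refers to finitely many intervals, and piecewise $C^1$ kernels are understood to have a bounded derivative on each interval.

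**Theorem 3.2 (Global Exponential Stability with the Optimal Rate):** *Suppose that (H1), (H2) hold.*

*(a) If $\gamma>0$, then $\|\rho[t]-\rho^*\|_2\le Ce^{-ct}\|\rho_0-\rho^*\|_2$ for $t\ge0$. Moreover, $e^{\gamma t}\|\rho[t]-\rho^*\|_\infty$ is bounded along each solution.*

*(b) Let the kernels be piecewise $C^1$. Then $\gamma>0$ if and only if at least one kernel is not piecewise constant. In that case, for all $t\ge0$,*

$$\|\rho[t]-\rho^*\|_2\le Ce^{-\gamma t}\|\rho_0-\rho^*\|_2, \tag{3.3}$$

$$\|\rho[t]-\rho^*\|_{W^{m,\infty}}\le C(1+t)e^{-\gamma t}\|\rho_0-\rho^*\|_{W^{m,\infty}},\qquad m=0,1,2. \tag{3.4}$$

*(c) Suppose that there are constants $M,\lambda$ such that $\|\rho[t]-\rho^*\|_2\le Me^{-\lambda t}\|\rho_0-\rho^*\|_{W^{2,\infty}}$ for all $t\ge0$ and all $\rho_0$ in a $W^{2,\infty}$ neighborhood of $\rho^*$ in $X(\rho^*)$. Then $\lambda\le\gamma$. In particular, exponential stability fails when $\gamma=0$.*

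When $F$ depends on $x$, the density no longer satisfies a maximum principle, and the equilibrium is in general not uniform. The next result does not use (H2).

**Theorem 3.3 (Stabilization of Inhomogeneous Roads by Localized Nudging):** *Suppose that (H1) holds and $F>0$. Suppose that there exist an index $j$ and a point $x_0$ such that $a_j(x_0,A)>0$ for all $A\in\Re_+^n$, and such that $\omega_j$ is $C^1$ with negative derivative on some open interval. Then for every $\rho^*>0$ there is exactly one stationary solution $\rho_e\in X(\rho^*)$, and*

$$\|\rho[t]-\rho_e\|_\infty\le Ce^{-ct}\|\rho_0-\rho_e\|_\infty\quad\text{for }t\ge0. \tag{3.5}$$

**Remarks: (i)** The difficult case of Theorem 3.1 is $\gamma=0$. The dissipation does not control the state, and the equation has no smoothing effect, so the compactness needed for LaSalle's principle is not available. We enclose $\rho$ between two auxiliary densities that are transported by the true speed and have bounded variation uniformly in time.

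**(ii)** The proof of Theorem 3.3 rests on the observation that the flow $\rho v$ satisfies a maximum principle even when the density does not.

**(iii)** Several ingredients are known. The entropy functional (5.6) is the one of [8], and (5.11) is the non-local Poincaré inequality of [7]. Total variation estimates in logarithmic variables were used in [3] for the exponential kernel. We also use the relative entropy method of Dafermos and DiPerna and Doeblin's minorization argument.

## 4. Illustrative Examples

In this section $f,g\in C^3(\Re_+)$ satisfy $f>0$, $f'<0$, $g\ge1$, $g'>0$. The kernels $\omega,\tilde\omega$ are non-zero and $C^1$ on $[0,\eta]$, $[0,\zeta]$, respectively, and $\int_0^\eta\omega=1$.

**Example 4.1 (The law (2.2)):** For a constant kernel, $\nu_j$ is a point mass at the horizon. Theorems 3.1 and 3.2 therefore give a complete classification.

| Kernels | Uniform profile |
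|---|---|
| $\omega$ or $\tilde\omega$ non-constant | globally exponentially stable |
| both constant, $\eta$ or $\zeta$ irrational | globally asymptotically, but not exponentially, stable |
| both constant, $\eta$ and $\zeta$ rational | not attractive (density waves) |

**Table 1.** Stability properties of (2.1), (2.2).

The setting of [8, Theorem 3.2] is $\omega=\eta^{-1}$, $\zeta=1$, $\tilde\omega(s)=1-s$. There

$$\gamma_k=\rho^*\eta^{-1}|f'(\rho^*)|\,g(\rho^*/2)(1-\cos2\pi k\eta)+\rho^*f(\rho^*)g'(\rho^*/2).$$

Thus (3.3), (3.4) hold with $\gamma=\rho^*f(\rho^*)g'(\rho^*/2)$ and without any smallness condition. The first row of Table 1 also covers the horizon $\zeta=0.154$ simulated in [8].

**Example 4.2 (Arbitrary rate with small and short-range nudging):** Let $\zeta\in(0,1]$ and $d,\Lambda>0$. Take $\tilde\omega(s)=1-s$ on $[0,\zeta]$, so that $\sigma_2=\zeta-\zeta^2/2$, and

$$g(r)=1+\frac{d}{1+\exp(-\Lambda(r-\sigma_2\rho^*))}.$$

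Since $|\sin k\theta|\le k|\sin\theta|$, definition (3.1) gives

$$\gamma\ge\frac{d\Lambda}{4}\rho^*f(\rho^*)\left(\zeta-\frac{|\sin2\pi\zeta|}{2\pi}\right).$$

Every decay rate is therefore achieved globally by increasing $\Lambda$, while nudging changes the speed by a factor of at most $1+d$.

**Example 4.3 (Nudging on one road section):** Let $\tilde\omega$ be non-constant and $g^*=g(\sigma_2\rho^*)$. Let $\chi\in C^3(\mathbb T;[0,1])$ be non-zero, with arbitrarily short support, and set

$$v=f(A_1)\big(g^*+\chi(x)(g(A_2)-g^*)\big),$$

where $A_1,A_2$ are the two integrals in (2.2). The uniform profile is stationary, so Theorem 3.3 shows that it is globally exponentially stable. This holds even when $\omega$ is constant and $\eta$ is rational, in which case $\chi\equiv0$ admits density waves. If a bottleneck is modeled by a positive $C^3$ factor depending on $x$, the same conclusion holds for the stationary profile of the modified road.

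## 5. Proofs of Main Results

Let $w(t,x)$ be a continuous speed field that is Lipschitz in $x$. We write $D_t=\partial_t+w\partial_x$ for the derivative along its characteristics. If $\varphi$ and $D_t\varphi$ are continuous, then $\max\varphi[t]$ is locally Lipschitz, and for almost every $t$ its derivative equals $D_t\varphi$ at any maximum point. The same holds for minima. In particular, if

$$D_t\varphi(t,x)=\int\alpha(t,x,s)\big(\varphi(t,x+s)-\varphi(t,x)\big)d\mu(s),\qquad0<c_1\le\alpha\le c_2, \tag{5.1}$$

then $\max\varphi[t]$ is non-increasing and $\min\varphi[t]$ is non-decreasing.

**Lemma 5.1:** *Suppose that $\gamma_k>0$ for all $k\ge1$. For every integer $N\ge1$ there is $\theta=\theta(N,c_1,c_2,\mu)\in(0,1)$ with the following property. If (5.1) holds on $[t_0,t_0+1]$ and $|w|\le1/(4N)$ there, then*

$$\operatorname{osc}\varphi[t_0+1]\le(1-\theta)\operatorname{osc}\varphi[t_0]+\theta N^{-1}TV(\varphi[t_0]).$$

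**Proof:** Let $t_0=0$. Let $\psi$ be either $e^{c_2|\mu|t}(\max\varphi[0]-\varphi)$ or $e^{c_2|\mu|t}(\varphi-\min\varphi[0])$. Then $\psi\ge0$ and $D_t\psi\ge c_1\int\psi(t,x+s)d\mu(s)$. Integration along characteristics and induction on $l$ give

$$\psi(t,x)\ge\sum_{i=0}^l\frac{(c_1t)^i}{i!}\int\min_{|y|\le t/(4N)}\psi(0,x+s+y)\,d\mu^{*i}(s).$$

The support of $\Pi=\sum_{i\ge0}c_1^i\mu^{*i}/i!$ contains the closed semigroup generated by the support of $\mu$. This semigroup is a closed subgroup of the compact group $\mathbb T$. It is not finite, because all $\gamma_k$ are positive, so it equals $\mathbb T$. Hence there is $\theta'>0$ such that every arc of length $1/(2N)$ has $\Pi$-measure at least $\theta'$.

It follows that $\psi(1,x)\ge\theta'\min_I\psi[0]$ for every $x$ and every closed arc $I$ of length $1/N$. With $\theta=\min(1/2,\theta'e^{-c_2|\mu|})$ we get

$$\max\varphi[0]-\max\varphi[1]\ge\theta\big(\max\varphi[0]-\max_I\varphi[0]\big),$$

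$$\min\varphi[1]-\min\varphi[0]\ge\theta\big(\min_I\varphi[0]-\min\varphi[0]\big).$$

Divide $\mathbb T$ into $N$ equal arcs and let $I$ be one on which $\varphi[0]$ oscillates by at most $TV(\varphi[0])/N$. Adding the two inequalities gives the result. $\triangleleft$

**Preliminary estimates under (H2).** From now on $C,c$ denote positive constants with the dependence described before Theorem 3.2. They may change from line to line. For Theorem 3.1 we take $\rho_{\min}=\min\rho_0$ and $\rho_{\max}=\max\rho_0$.

We work in the frame moving with speed $v^*$. Then $\rho_t+(\rho w)_x=0$ with $w=v-v^*$, and $\rho_{\min}\le\rho\le\rho_{\max}$. Define

$$L=\sum_ja_j^*L_j,\qquad\Gamma\varphi(x)=\int(\varphi(x+s)-\varphi(x))^2d\mu(s),\qquad\mathcal E(\varphi)=\int\Gamma\varphi\,dx=-2\int\varphi L\varphi\,dx.$$

Since all $a_j^*$ are positive, $|L_j\varphi|\le C\sqrt{\Gamma\varphi}$.

Let $u$ be a $C^1$ function, periodic in $x$, with $u_x=\rho-\rho^*$ and $u_t=-\rho w$. By (2.4), $A_j-A_j^*=\varepsilon_jL_ju$. Therefore

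$$w=-\sum_j\bar a_jL_ju,\qquad\bar a_j=\int_0^1a_j(A^*+r(A-A^*))dr.$$

Each $\bar a_j$ is a continuous, positive function of $A$, so $c\le\bar a_j\le C$.

Set $\beta(t)=\max_j\|L_ju[t]\|_\infty$. The function $L_ju$ has zero mean and derivative $L_j\rho$. Together with (2.5), this gives

$$|w|\le C\beta,\qquad\beta\le C\operatorname{osc}u,\qquad\beta^2\le C\mathcal E(\rho), \tag{5.2}$$

$$w_x=-L\rho+R,\qquad R=-\sum_j(a_j-a_j^*)L_j\rho,\qquad|R|\le C\beta\sqrt{\Gamma\rho}. \tag{5.3}$$

The equation $u_t=\rho\sum_j\bar a_jL_ju$ has the form (5.1) with zero speed field and $\alpha=\rho\sum_j\bar a_j\,d\mu_j/d\mu$. Moreover, $TV(u[t])\le2\rho^*$. If all $\gamma_k$ are positive, Lemma 5.1 gives $\operatorname{osc}u[t]\le2\rho^*((1-\theta)^{t-1}+N^{-1})$ for every $N$. In that case

$$\operatorname{osc}u[t]\to0,\qquad\beta(t)\to0,\qquad\|w[t]\|_\infty\to0, \tag{5.4}$$

uniformly over all initial data with the given bounds.

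Next, write $\rho_t=\rho^*L\rho-\rho^*R-(u_xw)_x$. Two integrations by parts show that the $k$-th Fourier coefficient of $-(u_xw)_x$ equals

$$2\pi ik\int(u-\min u)(w_x-2\pi ikw)e^{-2\pi ikx}dx.$$

Let $\lambda_k=\rho^*\int(1-e^{2\pi iks})d\mu(s)$, whose real part is $\gamma_k$. From (5.2), (5.3) we obtain

$$\left|\frac{d}{dt}\hat\rho_k+\lambda_k\hat\rho_k\right|\le Ck^2(\operatorname{osc}u)\sqrt{\mathcal E(\rho)}\quad\text{for }k\ge1. \tag{5.5}$$

Finally, the functional

$$V=\int\left(\rho\ln\frac{\rho}{\rho^*}+\rho^*-\rho\right)dx \tag{5.6}$$

lies between $\|\rho-\rho^*\|_2^2/(2\rho_{\max})$ and $\|\rho-\rho^*\|_2^2/(2\rho_{\min})$, and

$$\dot V=-\int(\rho-\rho^*)w_x\,dx=-\tfrac12\mathcal E(\rho)-\int(\rho-\rho^*)R\,dx. \tag{5.7}$$

**Proof of Theorem 3.1:** If $\gamma_k=0$, every $\mu_j$ is supported on the multiples of $1/k$. For the function in (b) we then have $L_j\rho=0$. By (2.5), $A$ equals its mean $A^*$, so $v\equiv v^*$. This proves (b).

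The monotonicity in (a) follows from Proposition 2.1. We prove (3.2) in four steps.

*Step 1: The total dissipation is finite.* By (5.3), (5.7) and Young's inequality, $\dot V\le-\mathcal E(\rho)/4+C\beta^2$. Split the sum in

$$|L_ju|\le\sum_{k\ne0}\frac{|\widehat{(L_j\rho)}_k|}{2\pi|k|}$$

at $|k|=K$ and apply the Cauchy–Schwarz inequality. This gives

$$\beta^2\le C\sum_{k=1}^K|\hat\rho_k|^2+\frac CK\mathcal E(\rho),$$

with $C$ independent of $K$. We can therefore fix $K$ and $C_1$ such that

$$\dot V\le-\tfrac18\mathcal E(\rho)+C_1\sum_{k=1}^K|\hat\rho_k|^2.$$

By (5.5),

$$\frac d{dt}|\hat\rho_k|^2\le-\gamma_k|\hat\rho_k|^2+Ck^4\gamma_k^{-1}(\operatorname{osc}u)^2\mathcal E(\rho).$$

In view of (5.4), the derivative of the non-negative function $V+C_1\sum_{k=1}^K\gamma_k^{-1}|\hat\rho_k|^2$ is at most $-\mathcal E(\rho)/16$ for all large $t$. Hence

$$Q(\tau):=\int_\tau^\infty\mathcal E(\rho[t])dt\to0\quad\text{as }\tau\to+\infty. \tag{5.8}$$

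*Step 2: Upper and lower barriers.* Let $\kappa=\pm1/(8\rho_{\max})$. On $J=[\rho_{\min}/2,2\rho_{\max}]$ define

$$\Phi(r)=\ln r+\kappa r,\qquad\Psi(r)=r+\kappa r^2/2.$$

Then $\Psi'(r)=r\Phi'(r)\in[3/4,5/4]$. Since $\Psi$ is quadratic, we have the exact identity

$$\Psi'(\varphi)L\varphi=L\Psi(\varphi)-\tfrac\kappa2\Gamma\varphi. \tag{5.9}$$

From $D_t\rho=\rho(L\rho-R)$, (5.3) and Young's inequality we get

$$\kappa\big(D_t\Phi(\rho)-L\Psi(\rho)\big)=-\tfrac{\kappa^2}2\Gamma\rho-\kappa\Psi'(\rho)R\le C_2\beta^2.$$

Set $h(t)=C_2\beta(t)^2/\kappa$. By (5.2), $|h|\le C\mathcal E(\rho)$.

The derivative of $G=\Psi\circ\Phi^{-1}$ takes values in $J$. Extend $G$ to a $C^1$ function on $\Re$ with the same property. Keeping the speed field $w$ of the given solution, consider for $t\ge\tau$ the problem

$$D_t\varphi=LG(\varphi)+h(t),\qquad\varphi[\tau]=\Phi(\rho[\tau]). \tag{5.10}$$

After composition with the flow of $w$, this is an ordinary differential equation in $C^0(\mathbb T)$ with a continuous, globally Lipschitz right-hand side. It therefore has a global solution.

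The function $\varphi-\int_\tau^th$ solves an equation of the form (5.1) with $\alpha\in J$. Hence $\varphi$ stays within $CQ(\tau)$ of $\Phi([\rho_{\min},\rho_{\max}])$. For large $\tau$ we can thus define $z=\Phi^{-1}(\varphi)$, with values in $J$.

The function $p=\kappa(\Phi(\rho)-\varphi)$ vanishes at $t=\tau$ and satisfies $D_tp\le L(\bar\alpha p)$, where $\bar\alpha(t,x)\in J$ is a difference quotient of $G$. At a non-negative maximum of $p$ this gives $D_tp\le2\rho_{\max}|\mu|\max p$. Gronwall's lemma implies $p\le0$. Thus $\rho\le z$ if $\kappa>0$, and $\rho\ge z$ if $\kappa<0$.

*Step 3: The barriers become flat.* Total variation is invariant under translations and under the flow of $w$. The Picard iterates $\varphi_l$ of (5.10) therefore satisfy

$$TV(\varphi_{l+1}[t])\le TV(\varphi[\tau])+C\int_\tau^tTV(\varphi_l[t'])dt',$$

so $TV(\varphi[t])$ is locally bounded.

Let $y_0(t)<\dots<y_l(t)=y_0(t)+1$ be characteristics, and let $\Delta_i$ denote the increment between $y_i(t)$ and $y_{i+1}(t)$. Since $G$ is increasing, $\Delta_i\varphi$ and $\Delta_iG(\varphi)$ have the same sign. Hence, for almost every $t$,

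$$\frac d{dt}\sum_i|\Delta_i\varphi|\le|\mu|\Big(TV(G(\varphi))-\sum_i|\Delta_iG(\varphi)|\Big).$$

Integrate in time and refine the initial partition dyadically. The right-hand side tends to zero for each $t$ and is locally bounded. Dominated convergence gives $TV(\varphi[t])\le TV(\varphi[\tau])$.

By (5.4), for each $N$ Lemma 5.1 applies to $\varphi-\int_\tau^th$ at all large times. Thus $\limsup_{t\to\infty}\operatorname{osc}\varphi[t]\le TV(\varphi[\tau])/N$ for every $N$. We conclude that $\operatorname{osc}z[t]\to0$.

*Step 4: The barriers have mean close to $\rho^*$.* By (5.9), (5.10),

$$D_t\ln z=Lz+S,\qquad S=\frac{\kappa\Gamma z/2+h}{\Psi'(z)},\qquad\|S\|_1\le|\kappa|\mathcal E(z)+2|h|.$$

Let $H=\int(\rho\ln(\rho/z)-\rho+z)dx$. Using $D_t\ln\rho=-w_x$ and the transport formula $\frac d{dt}\int\psi\,dx=\int(D_t\psi+w_x\psi)dx$, we obtain

$$\dot H=\int(\rho-z)(-w_x-D_t\ln z)dx=\int(\rho-z)\big(L(\rho-z)-R-S\big)dx.$$

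We have $|\rho-z|\le2\rho_{\max}$, $\|R\|_1\le C\mathcal E(\rho)$ and $\mathcal E(z)\le2\mathcal E(\rho-z)+2\mathcal E(\rho)$. Therefore

$$\dot H\le-\tfrac12\mathcal E(\rho-z)+\tfrac14\mathcal E(z)+C\mathcal E(\rho)\le C\mathcal E(\rho).$$

Since $H(\tau)=0$ and $H\ge\|\rho-z\|_2^2/(4\rho_{\max})$, it follows that

$$\left|\int z[t]\,dx-\rho^*\right|\le C\sqrt{Q(\tau)}\quad\text{for all }t\ge\tau,$$

with $C$ independent of $\tau$. Combining this with Steps 2 and 3 for both signs of $\kappa$, we get

$$\limsup_{t\to\infty}\|\rho[t]-\rho^*\|_\infty\le C\sqrt{Q(\tau)}.$$

Letting $\tau\to+\infty$ and using (5.8) gives (3.2). $\triangleleft$

**Proof of Theorem 3.2:** *(a)* For functions with zero mean, Parseval's identity gives

$$\rho^*\mathcal E(\varphi)\ge2\gamma\|\varphi\|_2^2. \tag{5.11}$$

Hence (5.3), (5.7) imply $\dot V\le-(\gamma/\rho^*-C\beta)\|\rho-\rho^*\|_2^2$. By the uniformity in (5.4), there is a time $T$, common to all data under consideration, such that $\dot V\le-cV$ and $a_j\ge a_j^*/2$ for $t\ge T$. Since $\dot V\le CV$ on $[0,T]$, the first assertion follows.

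Set $p_m=\partial_x^m(\rho-\rho^*)$ and $\delta(t)=\|p_0[t]\|_\infty$. The functions $p_m$ have zero mean, so $\|p_0\|_r\le\|p_1\|_r\le\|p_2\|_r$. Also, $|a_j-a_j^*|\le C\delta$. Differentiating $w_x=-\sum_ja_j(A)L_jp_0$ by means of (2.5) gives

$$\|\partial_x^{m+1}w+Lp_m\|_r\le C\delta\|p_m\|_r\quad\text{for }m=0,1,2,\ 2\le r\le\infty.$$

The continuity equation gives

$$\begin{aligned}D_tp_0&=-\rho w_x,\\ D_tp_1&=-2w_xp_1-\rho w_{xx},\\ D_tp_2&=-3w_xp_2-3w_{xx}p_1-\rho w_{xxx}.\end{aligned} \tag{5.12}$$

The last equation holds in the sense of distributions. Since $w$ is Lipschitz and $p_2$ is bounded, it also holds in integrated form along almost every characteristic. We bound $w_{xx}p_1$ by the Gagliardo–Nirenberg inequality $\|p_1\|_{2r}^2\le C\delta\|p_2\|_r$ and obtain

$$D_tp_m=\rho^*Lp_m+E_m,\qquad\|E_m\|_r\le C\delta\|p_m\|_r,\quad r=2,\infty. \tag{5.13}$$

The transport formula and (5.11) give $\frac d{dt}\|p_m\|_2^2\le(-2\gamma+C\delta)\|p_m\|_2^2$. Hence

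$$\|p_m[t]\|_2\le\exp\left(-\gamma t+C\int_0^t\delta(t')dt'\right)\|p_m[0]\|_2. \tag{5.14}$$

By Theorem 3.1, $\delta\to0$, so $\|p_1\|_2$ decays exponentially. As $\delta\le\|p_1\|_2$, the function $\delta$ is integrable. A second use of (5.14) shows that $e^{\gamma t}\delta(t)$ is bounded.

*(b)* Here $\mu=\vartheta(s)ds+\mu_a$, where $\vartheta\ge0$ is bounded and $\mu_a$ consists of finitely many atoms. The number $\gamma_\infty=\rho^*\int\vartheta\,ds$ is zero exactly when all kernels are piecewise constant.

Dirichlet's simultaneous approximation theorem provides a sequence $k\to\infty$ along which $\cos2\pi ks\to1$ at every atom. Along it, $\gamma_k\to\gamma_\infty$ by the Riemann–Lebesgue lemma. Thus $\gamma\le\gamma_\infty$. Conversely, if $\gamma_\infty>0$, the lower bounds $\rho^*\int(1-\cos2\pi ks)\vartheta(s)ds$ for $\gamma_k$ are positive and tend to $\gamma_\infty$. Hence $\gamma>0$.

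Assume now that $\gamma>0$. At a maximum point of $\rho[t]$, all $L_j\rho$ are non-positive. For $t\ge T$ we have at such a point

$$D_t\rho=\rho\sum_ja_jL_j\rho\le\frac{\rho_{\min}}2L\rho\le-c\max p_0+C\|p_0\|_2.$$

The analogous inequality holds at minimum points. Part (a) then gives $\delta(t)\le Ce^{-ct}$ with uniform constants. Thus (5.14) yields $\|p_m[t]\|_2\le Ce^{-\gamma t}\|p_m[0]\|_2$, which includes (3.3).

Let $y(t)=e^{\rho^*|\mu|t}\|p_m[t]\|_\infty$. Integration of (5.13) along characteristics gives

$$y(t)\le y(0)+\int_0^t\Big(\big(\rho^*|\mu_a|+C\delta(t')\big)y(t')+Ce^{\rho^*|\mu|t'}\|p_m[t']\|_2\Big)dt'.$$

By Gronwall's lemma,

$$\|p_m[t]\|_\infty\le Ce^{-\gamma_\infty t}\|p_m[0]\|_\infty+C\int_0^te^{-\gamma_\infty(t-t')}\|p_m[t']\|_2\,dt'.$$

Since $\gamma\le\gamma_\infty$, estimate (3.4) follows.

*(c)* Take $\rho_0=\rho^*+b\cos2\pi kx$ with small $b>0$. By Proposition 2.1, $\operatorname{osc}u\le b$ and $\mathcal E(\rho)\le Cb^2$ at all times. Hence (5.5) gives $\hat\rho_k(t)=\frac b2e^{-\lambda_kt}+O(b^2k^2t)$. We use $|\hat\rho_k|\le\|\rho-\rho^*\|_2$ in the assumed estimate, divide by $b$, and let $b\to0$. This shows that $e^{(\lambda-\gamma_k)t}$ is bounded on $\Re_+$. Thus $\lambda\le\gamma_k$ for every $k$. $\triangleleft$

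**Proof of Theorem 3.3:** We return to the fixed frame, so $D_t=\partial_t+v\partial_x$, and we refer to characteristics as vehicles.

*Step 1: A maximum principle for the flow.* Conservation of mass gives $0\le A_i\le\omega_i(0)\rho^*$. Hence $0<v_{\min}\le v\le v_{\max}$, with bounds that depend only on the speed law and $\rho^*$.

Let $q=\rho v$. By (2.1) and (2.4), $\partial_tA_i=-\varepsilon_iL_iq$, so $v_t=\sum_ia_iL_iq$. Since $q_t=-vq_x+\rho v_t$, we obtain

$$D_tq=\rho\sum_ia_iL_iq. \tag{5.15}$$

Thus $\max q[t]$ is non-increasing and $\min q[t]$ is non-decreasing. In particular, $c\le q\le C$ and $c\le\rho\le C$ for all times.

*Step 2: Contraction of the oscillation.* Fix $t_0\ge0$. Let $\bar q$ be either $\max q[t_0]$ or $\min q[t_0]$, and set $\psi=|q-\bar q|$. For $t\ge t_0$, this is a non-negative solution of $D_t\psi=\rho\sum_ia_iL_i\psi$. We claim that there are constants $T,C$, independent of $t_0$, such that

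$$\int\rho[t_0]\psi[t_0]\,dx\le C\psi(t_0+T,\bar x)\quad\text{for every }\bar x. \tag{5.16}$$

All times used below will lie in $[t_0,t_0+T]$. For a time interval $I$, write $P(x,I)=\int_I\psi(t,x)dt$.

First, $D_t\psi\ge-C\psi$. Hence $\psi$ increases by at most a bounded factor when a vehicle is followed backwards for a bounded time. Let $y\in[x_0,x_0+2]$. The vehicles that pass $y$ during $I$ have passed $x_0$ during an interval $I'$, whose endpoints precede those of $I$ by at most $2/v_{\min}$. By conservation of mass, the passing times satisfy $q(t',x_0)dt'=q(t,y)dt$. Therefore

$$P(x_0,I')\le CP(y,I),\qquad|I'|\ge|I|-CP(y,I). \tag{5.17}$$

The second inequality follows from the first and from

$$\bar q|I'|+P(x_0,I')\ge\int_{I'}q(t',x_0)dt'=\int_Iq(t,y)dt\ge\bar q|I|-P(y,I).$$

Second, $a_j\ge c$ near $x_0$, and $\mu_j$ dominates a positive multiple of Lebesgue measure on some arc. Hence there exist $\ell>0$ and an interval $W\subset[x_0,x_0+2]$ of positive length with the following property. During the last $4\ell$ time units before a vehicle reaches $x_0$, we have $D_t\psi\ge-C\psi+c\int_W\psi\,dy$ along its path. Consequently,

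$$\int_{t-4\ell}^t\int_W\psi(t',y)\,dy\,dt'\le C\psi(t,x_0). \tag{5.18}$$

Let $I=[t_1,t_2]$ with $|I|\ge\ell$, and integrate (5.18) over $t\in I$. Every $t'\in[t_1-3\ell,t_2-\ell]$ receives weight at least $\ell$. So there is $y\in W$ with $P(y,[t_1-3\ell,t_2-\ell])\le CP(x_0,I)$. Put $T_1=4\ell+2/v_{\min}$. By (5.17), there is an interval $I'\subset[t_1-T_1,t_2]$ with

$$P(x_0,I')\le CP(x_0,I),\qquad|I'|\ge|I|+2\ell-CP(x_0,I). \tag{5.19}$$

Choose an integer $N\ge1/(\ell v_{\min})$. Set $T=(N+1)T_1$ and $\psi_*=\psi(t_0+T,\bar x)$. Follow the vehicle at $(t_0+T,\bar x)$ back to its last passage through $x_0$, and apply (5.18) and (5.17). This gives an interval $I_1\subset[t_0+T-2T_1,t_0+T]$ with $P(x_0,I_1)\le C\psi_*$ and $|I_1|\ge4\ell-C\psi_*$.

Suppose that $\psi_*$ is below a sufficiently small positive constant. Repeated use of (5.19) then produces, for $i\le N$, intervals satisfying

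$$I_i\subset[t_0+T-(i+1)T_1,\,t_0+T],\qquad|I_i|\ge i\ell,\qquad P(x_0,I_i)\le C^i\psi_*.$$

Every vehicle on the ring passes $x_0$ during $I_N$. Following the vehicles back to time $t_0$ and using conservation of mass, we get

$$\int\rho[t_0]\psi[t_0]\,dx\le C\int_{I_N}q(t,x_0)\psi(t,x_0)dt\le C\psi_*.$$

If instead $\psi_*$ exceeds that constant, (5.16) holds because $\psi$ is bounded. The claim is proved.

Apply (5.16) to both choices of $\bar q$, minimize over $\bar x$, and add. The result is

$$\rho^*\operatorname{osc}q[t_0]\le C\big(\operatorname{osc}q[t_0]-\operatorname{osc}q[t_0+T]\big).$$

Hence $\operatorname{osc}q[t]\le Ce^{-ct}\operatorname{osc}q[0]$.

*Step 3: Convergence.* The ranges of $q[t]$ are nested, so $q$ converges to a constant $q_e>0$ with $|q-q_e|\le\operatorname{osc}q$. Since $|v_t|\le C\operatorname{osc}q$, the speed converges uniformly at the same rate. Therefore $\rho=q/v$ converges to a continuous, positive function $\rho_e$ with mean $\rho^*$, and

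$$\|\rho[t]-\rho_e\|_\infty\le Ce^{-ct}\operatorname{osc}q[0].$$

The limit satisfies $\rho_eF(x,A_e)=q_e$, where $A_e$ is formed from $\rho_e$ as in (2.3). By (2.5), $A_e$ has one more continuous derivative than $\rho_e$. Hence $\rho_e\in C^2$, and it is a stationary solution in $X(\rho^*)$. Finally, $\operatorname{osc}q[0]\le2\|q[0]-q_e\|_\infty\le C\|\rho_0-\rho_e\|_\infty$, which gives (3.5).

*Step 4: Uniqueness.* Let $\rho_1,\rho_2\in X(\rho^*)$ be stationary, with speeds $v_1,v_2$ and constant flows $q_1,q_2$. Let $U$ be the periodic primitive of $\rho_1-\rho_2$ with $\min U=0$. By (2.4),

$$q_1-q_2=v_2U'-\rho_1\sum_i\tilde a_iL_iU$$

for some bounded functions $\tilde a_i\ge0$. The right-hand side is non-negative at a maximum of $U$ and non-positive at a minimum, so $q_1=q_2$. It follows that $U'\ge-MU$ for some constant $M$. Thus $e^{Mx}U(x)$ is non-negative and non-decreasing on $\Re$, and it vanishes at arbitrarily large $x$. Hence $U\equiv0$. $\triangleleft$

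## 6. Concluding Remarks

On a homogeneous ring-road satisfying (H1), (H2), the modal rates (3.1) determine global asymptotic stability, exponential stability and the best decay exponent. Nudging needs neither knowledge of the whole density profile nor actuation on the whole road.

Some questions are not answered here. The overshoot constants are not explicit, and no rate is given when all $\gamma_k$ are positive but $\gamma=0$. For inhomogeneous roads, Theorem 3.3 is a sufficient condition only, and it does not cover the case where all kernels are piecewise constant.

## Appendix

**Proof of Proposition 2.1:** We use the standard fixed-point argument along characteristics (compare [9]). Let $v,\tilde v$ be the speeds generated by non-negative profiles $r,\tilde r$ bounded by $B$. By (2.5),

$$\|\partial_x^{m+1}v\|_\infty\le C_B(1+\|\partial_x^mr\|_\infty)\ \ (m=0,1,2),\qquad\|v-\tilde v\|_{W^{1,\infty}}\le C_B\|r-\tilde r\|_\infty. \tag{A.1}$$

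Take $B=2\|\rho_0\|_{W^{2,\infty}}$. Let $\mathcal B$ be the set of continuous $r\ge0$ on $[0,T]\times\mathbb T$ with $\|r[t]\|_{W^{2,\infty}}\le B$ for all $t$. This set is complete in the sup metric. For $r\in\mathcal B$, let $\mathcal Sr>0$ be the solution of the linear problem (2.1) with the speed generated by $r$.

Equations (5.12), with $v$ in place of $w$, and (A.1) give $\|\mathcal Sr[t]\|_{W^{2,\infty}}\le e^{C_Bt}B/2$. The difference $p=\mathcal Sr-\mathcal S\tilde r$ satisfies

$$p_t+(vp)_x=-\big((v-\tilde v)\mathcal S\tilde r\big)_x.$$

For $t\le1$ this gives $\|p[t]\|_\infty\le C_B\int_0^t\|r[t']-\tilde r[t']\|_\infty dt'$. Thus $\mathcal S$ is a contraction of $\mathcal B$ for a small $T$ depending only on $B$. The fixed point $\rho$ has a continuous derivative $\rho_x$ by interpolation, so it is $C^1$ by (2.1). The same difference estimate gives uniqueness among $C^1$ solutions.

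Mass is conserved, so $A$ and $F_x(x,A)$ remain bounded. Evaluate

$$D_t\ln\rho=\sum_ja_jL_j\rho-F_x$$

at the extrema of $\rho[t]$. This shows that $\|\ln\rho[t]\|_\infty$ grows at most linearly, and that the extrema are monotone when $F_x\equiv0$. Then (5.12), (A.1) and Gronwall's lemma bound first $\|\rho_x\|_\infty$ and then $\|\rho_{xx}\|_\infty$ on bounded time intervals. The solution is therefore global. $\triangleleft$
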